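# Coherent counterexamples to the permanence of the Hamilton–Marley Cohen–Macaulay property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ando showed that Cohen–Macaulayness in the sense of Hamilton and Marley (HMCM) is preserved neither by polynomial extension nor by localization, and left both questions open for coherent rings. We answer both negatively. There is a coherent *regular* local domain of weak global dimension two whose polynomial ring is not HMCM. There is a four-dimensional *stably coherent local UFD* that is HMCM, although its polynomial ring and one of its localizations are not. Finally, for every $n$ there is a stably coherent local ring whose polynomial ring is HMCM in $n$ variables but not in $n+1$.

## 1. Introduction

All rings are commutative with identity. A ring is *regular* if every finitely generated ideal has finite projective dimension. It is *stably coherent* if all its polynomial rings in finitely many variables are coherent.

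Answering a question of Glaz, Hamilton and Marley [HM] extended the Cohen–Macaulay property to arbitrary rings so that coherent regular rings have it. We call their notion HMCM and recall it in §2. They showed that $A$ is HMCM if $A[X]$ is, or if all localizations of $A$ at maximal ideals are.

### Previous results

Ando proved that both converses fail [An1, Corollaries 4.4 and 5.2]. His examples are non-reduced iterated idealizations, and they are HMCM because they have no parameter elements. He asked whether $A[X]$ is HMCM for every *coherent* HMCM ring $A$ [An1, Problem 4.11]. He also left the localization problem open for coherent rings [An1, §6].

In the positive direction, Kim and Walker [KW] treated polynomial rings over finite-dimensional valuation domains. Ando extended their result: polynomial rings over a stably coherent ring of finite weak global dimension are HMCM [An1, Theorem 4.8]. His later paper [An2] gives a cohomological sufficient condition for all local rings of a ring to be HMCM.

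### New results

**Theorem A.** *There is a countable coherent regular local domain $A$, of weak global dimension $2$ and global dimension $3$, such that $A[X]$ is not HMCM.*

This ring and all its localizations are HMCM, since they are coherent and regular. So Theorem A answers Ando's Problem 4.11. It also shows that "stably coherent" cannot be weakened to "coherent" in his positive theorem.

Both dimensions are minimal. Coherent rings of weak global dimension at most $1$ are semihereditary, hence stably coherent [Gl, Corollary 7.3.4]. Coherent rings of global dimension at most $2$ are also stably coherent [GV]. In either case [An1, Theorem 4.8] applies.

Two standard requirements for a notion of Cohen–Macaulayness are that it include coherent regular rings and that it pass to polynomial rings (see [An1, §2]). By Theorem A, **no strengthening of the Hamilton–Marley definition can meet both requirements.**

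**Theorem B.** *Let $k$ be a field and $d\ge4$. There is a stably coherent local UFD $A\supseteq k$ of Krull dimension $d$, with finitely generated maximal ideal, such that:*

1. *$A$ is HMCM;*
2. *$A_P$ is Noetherian for every nonmaximal prime $P$;*
3. *for some nonmaximal prime $\mathfrak p$, the ring $A_{\mathfrak p}$ has dimension $d-1$ and depth $2$, so it is not HMCM;*
4. *$A[X]$ is not HMCM.*

This settles the coherent localization problem, and a single ring exhibits both failures. The bound $d\geq 4$ is optimal for failure of localization in a local UFD, because every UFD of dimension at most $2$ is HMCM (Lemma 2.2).

Recall that a Noetherian ring $D$ satisfies Serre's condition $(S_q)$ if $\operatorname{depth}D_P\ge\min(q,\operatorname{ht}P)$ for all primes $P$. We write $D\ltimes M$ for the idealization of a module $M$.

**Theorem C.** *Let $D$ be a domain essentially of finite type over a field, with fraction field $K$. Then $A=D\ltimes(K/D)$ is stably coherent, and for each $n\ge0$ the following are equivalent:*

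1. *$D$ satisfies $(S_{n+1})$;*
2. *every nonzero localization of $A[X_1,\dots,X_n]$ is HMCM;*
3. *$A[X_1,\dots,X_n]$ is HMCM.*

*In particular, for every $n\ge 0$ there is a stably coherent local ring $A$ of dimension $n+2$ that satisfies (2), while $A[X_1,\dots,X_{n+1}]$ is not HMCM.*

Thus stability under polynomial extension cannot be tested with any fixed number of variables.

### Sources of the methods

The ring in Theorem A comes from an ultrapower. It is of the kind used by Soublin [So] and Alfonsi [Al] to show that coherence does not pass to polynomial rings. Theorems B and C develop Ando's idea of excluding parameter sequences by making weak proregularity fail.

To obtain a UFD we use a general lifting construction, Proposition 4.1. It is in the spirit of the theorems of Lech [Le] and Heitmann [He] on completions, and its recursion resembles the one for tails of power series in [HRW]. It takes place inside a polynomial ring, which is why it preserves stable coherence.

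## 2. Preliminaries

For a sequence $\mathbf a=a_1,\dots,a_r$ in a ring $R$, put $\mathbf a^m=a_1^m,\dots,a_r^m$. The Koszul homology modules $H_i(\mathbf a^m;M)$ form an inverse system in $m$. For one element $a$, the transition map from level $m$ to level $n$ is multiplication by $a^{m-n}$ in degree $1$ and the identity in degree $0$. In general it is the tensor product of these maps.

An inverse system is *pro-zero* if for every $n$ some transition map into its $n$th term is zero. This property passes to subsystems, quotients, extensions and localizations. The sequence $\mathbf a$ is *weakly proregular* if $\{H_i(\mathbf a^m;R)\}_m$ is pro-zero for all $i>0$.

A *parameter sequence* is a weakly proregular sequence $\mathbf a$ with $\mathbf aR\ne R$ whose top Čech cohomology satisfies
$$\check H^r_{\mathbf a}(R)_Q\ne0\quad\text{for every prime }Q\supseteq\mathbf aR. \tag{2.1}$$
It is *strong* if all its initial segments are parameter sequences. The ring $R$ is *HMCM* if every strong parameter sequence is a regular sequence.

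We use the following facts from [HM].

* **(P1)** Regular sequences are strong parameter sequences. A parameter sequence of length $r$ generates an ideal of height at least $r$. (Propositions 3.3(f) and 3.6.)
* **(P2)** In a Noetherian ring every sequence is weakly proregular. A sequence of length $r$ is then a parameter sequence exactly when it generates a proper ideal of height $r$. (Remark 3.2.)
* **(P3)** Among sequences of a given length, being a parameter sequence depends only on the radical of the ideal generated. Faithfully flat maps preserve and reflect parameter sequences, and HMCM descends along them. (Propositions 3.3(b),(c) and 4.5.)
* **(P4)** $R$ is HMCM if and only if $H_i(\mathbf a;R)=0$ for all $i>0$ and all strong parameter sequences $\mathbf a$. (Proposition 4.2.)

Supports are closed under specialization, so (P1) also gives the following.

* **(P5)** Condition (2.1) holds at $Q$ if $\mathbf a$ is a regular sequence in $R_{Q'}$ for some prime $Q'$ with $\mathbf aR\subseteq Q'\subseteq Q$.

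Coherence is preserved by localization, by quotients by finitely generated ideals, and by directed colimits with flat transition maps. It descends along faithfully flat maps. For these facts see [Gl, Chapter 2]. Valuation domains are stably coherent [Gl, Corollary 7.3.4].

**Lemma 2.1.** *Let $N$ be an ideal of a ring $B$ such that $B/N$ is Noetherian. Let $W$ be a domain that is a quotient of $B$, and let $\Sigma\subseteq W\setminus\{0\}$ be multiplicative. Suppose that $N\cong\Sigma^{-1}W/W$ as $B$-modules. If $\mathbf a$ is weakly proregular in $B$, then no prime of $W$ minimal over $\mathbf aW$ meets $\Sigma$.*

*Proof.* By (P2) and the exact sequences
$$H_2(\mathbf a^m;B/N)\to H_1(\mathbf a^m;N)\to H_1(\mathbf a^m;B),$$
the system $\{H_1(\mathbf a^m;N)\}$ is pro-zero.

Suppose a prime $\mathfrak q$ minimal over $\mathbf aW$ contains some $x\in\Sigma$. A power of $x$ lies in $\mathbf aW_{\mathfrak q}$. Hence $\mathbf a^m$ generates the unit ideal of $\Sigma^{-1}W_{\mathfrak q}$, and its Koszul homology on this ring vanishes. The connecting maps therefore give an isomorphism of inverse systems
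$$H_1(\mathbf a^m;N)_{\mathfrak q}\cong W_{\mathfrak q}/\mathbf a^mW_{\mathfrak q}.$$
The system on the right has nonzero terms and surjective transition maps, so it is not pro-zero. This is a contradiction. ∎

**Lemma 2.2.** *A UFD with no parameter sequence of length $3$ is HMCM. In particular, every UFD of dimension at most $2$ is HMCM.*

*Proof.* Strong parameter sequences have length at most $2$. By (P1), a parameter element is nonzero, and the two terms of a parameter sequence of length $2$ have no common prime factor. Such sequences are regular. The last assertion also follows from (P1). ∎

## 3. Proof of Theorem A

Let $k$ be a field and $R_0=k[s,t]_{(s,t)}$. Let $R$ be the ultrapower of $R_0$ with respect to a nonprincipal ultrafilter on the positive integers. It is a local domain with maximal ideal $\mathfrak m=(s,t)R$. Write $[a_j]$ for the class of a sequence $(a_j)_{j\geq1}$, and put
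$$\sigma=[s^j],\qquad \tau=[t^j],\qquad f=sX-t\in R[X].$$
We show that $\sigma,\tau,f$ is a strong parameter sequence that is not regular. We then pass to a countable subring.

**Step 1: $R$ is coherent and regular, of weak global dimension $2$.** Since $R_0$ is a two-dimensional regular local ring, the kernel of any nonzero linear form $R_0^r\to R_0$ is free of rank $r-1$. Choosing bases componentwise shows that the same holds over $R$.

Thus every finitely generated ideal of $R$ is finitely presented and has projective dimension at most $1$. The weak global dimension is therefore at most $2$. It equals $2$ because $s,t$ is a regular sequence.

**Step 2: the pair $\sigma,\tau$ is regular, but the triple $\sigma,\tau,f$ is not.** For each $m\ge 1$ the pair $\sigma^m,\tau^m$ is regular, as one checks componentwise. The element $\omega=[s^{j-1}t^{j-1}]$ does not lie in $(\sigma,\tau)R$, whereas $s\omega$ and $t\omega$ do. So $f$ kills the nonzero class of $\omega$ in $R[X]/(\sigma,\tau)$.

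**Step 3: the triple is weakly proregular.** Fix $m\ge2$ and $e\ge1$. For all $j\ge e$ we have in $R_0$
$$(s^{jm},t^{jm}):s^e=(s^{jm-e},t^{jm})\subseteq(s^{j(m-1)},t^{j(m-1)}).$$
Since the ultrafilter is nonprincipal,
$$(\sigma^m,\tau^m):_Rs^e\subseteq(\sigma^{m-1},\tau^{m-1}). \tag{3.1}$$

For $m\geq 1$ put $R_m=R/(\sigma^m,\tau^m)$. As $\sigma^m,\tau^m$ is regular, the Koszul homology of $\sigma^m,\tau^m,f^m$ vanishes in degrees at least $2$, and
$$H_1(\sigma^m,\tau^m,f^m;R[X])=\operatorname{Ann}_{R_m[X]}(f^m).$$
The transition map to level $m-1$ is reduction to $R_{m-1}[X]$ followed by multiplication by $f$.

After inverting $s$, the polynomial $f$ has unit leading coefficient and so is a nonzerodivisor. Hence every coefficient of an element of $\operatorname{Ann}_{R_m[X]}(f^m)$ is killed by a power of $s$. By (3.1), these coefficients vanish in $R_{m-1}$. So the transition map is zero.

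**Step 4: condition (2.1) holds.** Let $Q$ be a prime of $R[X]$ containing $\sigma,\tau,f$. If $s\notin Q$, the triple is regular in $R[X]_Q$, and (P5) applies.

Suppose $s\in Q$. Then $t\in Q$, so $\mathfrak m[X]\subseteq Q$. Let $k^*$ be the ultrapower of $k$. The identifications $R/\mathfrak m^e=k^*[s,t]/(s,t)^e$ define a local homomorphism $R\to k^*[[s,t]]$ that kills $\sigma$ and $\tau$. Substituting $t=sX$ gives a homomorphism
$$\varphi\colon R[X]\longrightarrow k^*(X)[[s]].$$
Its kernel $Q'$ is a prime that contains $\sigma,\tau,f$ and does not contain $s$. Moreover
$$Q'\subseteq\varphi^{-1}\big((s)\big)=\mathfrak m[X]\subseteq Q.$$
So (P5) applies again.

The ideal $(\sigma,\tau,f)$ lies in $\mathfrak m[X]$, so it is proper. Steps 2–4 now show that $\sigma,\tau,f$ is a strong parameter sequence in $R[X]$ that is not regular.

**Step 5: a countable example.** By the Löwenheim–Skolem theorem, $R$ has a countable elementary subring $A$ containing $s,t,\sigma,\tau$. Then $A$ is a local domain, the inclusion $A\subseteq R$ is local, and $s,t$ is regular in $A$.

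The statement that $r-1$ given vectors form a basis of the kernel of a given linear form is first-order. Hence the kernel of each nonzero form $A^r\to A$ has a finite basis that remains a basis of the kernel over $R$. As in Step 1, $A$ is coherent and regular of weak global dimension $2$. By the equational criterion, $R$ is flat over $A$, hence faithfully flat.

By (P3), $\sigma,\tau,f$ is a strong parameter sequence in $A[X]$. It is not regular there, since it is not regular in $R[X]$. So $A[X]$ is not HMCM.

The global dimension of a countable ring exceeds its weak global dimension by at most one [Je]. So $A$ has global dimension at most $3$. A smaller value is excluded by [GV] and [An1, Theorem 4.8], as explained in §1. ∎

## 4. Proof of Theorem B

### 4.1. Lifting an algebra to a domain, and a domain to a UFD

**Proposition 4.1.** *Let $C$ be a nonzero algebra over a field $k$. There are a set of indeterminates $\Theta$, a further indeterminate $y$, and a ring $L$ with $k[y]\subseteq L\subseteq C[\Theta,y]$, such that:*

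* *(a) $L[1/y]$ is a polynomial ring over $k[y^{\pm1}]$, and $L$ is a domain;*
* *(b) the induced map $L/yL\to C[\Theta]$ is an isomorphism;*
* *(c) $C[\Theta,y]$ is faithfully flat over $L$;*
* *(d) if $C$ is a domain, then $L$ is a UFD.*

*Proof.* Choose $k$-algebra generators $(c_i)_{i\in I}$ of $C$. Let $\Theta=\{\theta_{i,n}:i\in I,\ n\ge1\}$ and $E=C[\Theta,y]$. Put
$$\theta_{i,0}=c_i,\qquad \xi_{i,n}=\theta_{i,n}-y\,\theta_{i,n+1}\quad(n\ge0).$$

The passage from $\theta_{i,1},\dots,\theta_{i,n}$ to $\xi_{i,0},\dots,\xi_{i,n-1}$ is an affine change of variables over $C[y^{\pm1}]$. Its matrix is triangular with diagonal entries $-y$, so it is invertible. Thus $E[1/y]$ is the polynomial ring over $C[y^{\pm1}]$ in the elements $\xi_{i,n}$. Define, inside $E[1/y]$,
$$G=k[y^{\pm1}][\xi_{i,n}:i\in I,\ n\geq 0],\qquad L=E\cap G.$$

(a) The ring $L$ contains $y$ and all $\xi_{i,n}$, so $L[1/y]=G$. It is a domain because $L\subseteq G$.

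(b) If $a\in L\cap yE$, then $a/y\in E\cap G=L$. So $L/yL\to E/yE$ is injective. It is surjective because $\xi_{i,n}$ maps to $\theta_{i,n}$ for all $n\ge0$.

(c) The element $y$ is a nonzerodivisor on $L$ and on $E$, and $E/yE=L/yL$. So for a module $M$ killed by $y$,
$$\operatorname{Tor}^L_j(E,M)=\operatorname{Tor}^{L/yL}_j(E/yE,M)=0\qquad(j>0).$$
Taking extensions and directed unions gives the same vanishing for all $y$-power torsion modules. It also holds for $L[1/y]$-modules, since $E[1/y]=C\otimes_kG$ is free over $G$.

For an arbitrary module $M$, let $M'$ be its image in $M[1/y]$. Both $M[1/y]/M'$ and $\ker(M\to M')$ are $y$-power torsion. The long exact sequences give the vanishing first for $M'$ and then for $M$. Thus $E$ is flat over $L$.

The map on spectra is surjective over $V(y)$ by (b). It is surjective over the complement because $E[1/y]$ is a nonzero free $G$-module.

(d) We use Nagata's argument. By (b), $y$ is a prime element of $L$. Also $\bigcap_ny^nL\subseteq\bigcap_ny^nE=0$. So every prime element of the UFD $G$ is associated in $G$ to some $p\in L\setminus yL$. Since $y$ is prime and does not divide $p$, we have $pG\cap L=pL$. Hence $p$ is prime in $L$.

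A nonzero $a\in L$ factors in $G$ as $\lambda y^np_1\cdots p_r$, with $\lambda\in k^\times$, $n\in\mathbb Z$, and each $p_i$ of this kind. Since $y\nmid p_1\cdots p_r$ in $L$, we have $n\ge0$. This is a prime factorization in $L$. ∎

### 4.2. The construction

Put $e=d-3\ge1$, and let
$$O=k[x]_{(x)},\qquad N_0=O[1/x]/O,\qquad S=O\ltimes N_0.$$
The ring $V=O+z\,k(x)[z]_{(z)}$ is a valuation domain, and $S\cong V/zV$. Write $\mathbf v=v_1,\dots,v_e$ and define
$$C=S[u,\mathbf v,w]\big/\big(xu,\ xw,\ w^2,\ xv_i,\ wv_i\ :\ 1\le i\le e\big).$$
This is a finitely presented $V$-algebra, so it is stably coherent.

Since $N_0=xN_0$, the ideal $\mathfrak n=(x,u,\mathbf v,w)C$ is maximal with residue field $k$. Grading by degree in $u,\mathbf v,w$ shows that $S$ embeds in $C$. The elements $u,\mathbf v,w$ kill $N_0=xN_0$, so $N_0$ is an ideal of $C$.

Apply Proposition 4.1 to $C$ to obtain a domain $L_1\subseteq C[\Theta_1,y_1]$. Apply it to $L_1$ to obtain a UFD $L_2\subseteq L_1[\Theta_2,y_2]$. With $\Theta=\Theta_1\sqcup\Theta_2$, we have faithfully flat inclusions
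$$L_2\subseteq L_1[\Theta_2,y_2]\subseteq C[\Theta,y_1,y_2]. \tag{4.1}$$
Choose $\tilde y_1\in L_2$ congruent to $y_1$ modulo $y_2$. Two applications of Proposition 4.1(b) show that (4.1) induces an isomorphism $L_2/(y_2,\tilde y_1)\cong C[\Theta]$.

Let $\mathfrak N$ be the prime ideal $(\mathfrak n,y_1,y_2)$ of $C[\Theta,y_1,y_2]$, and put
$$B=C[\Theta,y_1,y_2]_{\mathfrak N},\qquad A=(L_2)_{\mathfrak N\cap L_2},\qquad J=(y_2,\tilde y_1)A.$$
Then $A$ is a local UFD, the map $A\to B$ is faithfully flat, and
$$JB=(y_1,y_2)B,\qquad A/J\cong B/JB. \tag{4.2}$$
In particular, the maximal ideal of $A$ is finitely generated.

Each ring $B[X_1,\dots,X_n]$ is a localization of a flat directed union of polynomial rings over $C$ in finitely many variables. It is therefore coherent. By faithfully flat descent, $A$ is stably coherent.

We next describe $B$. Put $F=k(\Theta)$ and $N=N_0B$. Then $N^2=0$, and $B/N$ is the local ring at the origin of
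$$F[x,u,\mathbf v,w,y_1,y_2]\big/(xu,\ xw,\ w^2,\ xv_i,\ wv_i). \tag{4.3}$$
So $B$ has two minimal primes. The quotient by $(x,w)B$ has dimension $e+3=d$. The other quotient is the three-dimensional ring
$$W=B/\big(N+(u,\mathbf v,w)B\big)=F[x,y_1,y_2]_{(x,y_1,y_2)}.$$
Since $B$ is flat over $C$,
$$N\cong N_0\otimes_CB\cong N_0\otimes_OW\cong W[1/x]/W. \tag{4.4}$$

Going-down gives $\dim A\le\dim B=d$. On the other hand, $y_2,\tilde y_1$ is a regular sequence in $A$, and $\dim A/J=d-2$ by (4.2). Hence $\dim A=d$.

### 4.3. Proof of assertions (1)–(4)

**(1)** By Lemma 2.2 and (P3), it suffices to show that $B$ has no parameter sequence $\mathbf a$ of length $3$. Suppose it has one.

As $B$ is local, $\mathbf aW$ is a proper ideal. Choose a prime of $W$ minimal over it, and let $Q$ be its preimage in $B$. Lemma 2.1 and (4.4) give $x\notin Q$. But $B[1/x]=W[1/x]$ has dimension $2$, so $\operatorname{ht}Q\le2$. This contradicts (P1).

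**(2)** We first note that the local ring of a polynomial ring $k[Z]$ at a prime $\mathfrak r$ of finite height is Noetherian, even if $Z$ is infinite. Indeed, the primes $(\mathfrak r\cap k[Z_0])k[Z]$, for finite $Z_0\subseteq Z$, form a directed family with union $\mathfrak r$. Finite height forces one of them to equal $\mathfrak r$. The local ring is then a localization of $k(Z\setminus Z_0)[Z_0]$.

Now let $P$ be a nonmaximal prime of $A$. Choose a prime $Q$ of $B$ over it; then $Q$ is nonmaximal.

Suppose $Q\not\supseteq\mathfrak n$. Each element of $N$ is killed by a power of $\mathfrak n$, so $N_Q=0$. Thus $B_Q$ is Noetherian, and so is $A_P$ by faithfully flat descent.

Suppose instead $Q\supseteq\mathfrak n$. Then $y_1\notin Q$ or $y_2\notin Q$. Let $\Lambda=L_2$ if $y_2\notin Q$, and let $\Lambda=L_1[\Theta_2,y_2]$ otherwise. The maps
$$A_P\to\Lambda_{Q\cap\Lambda}\to B_Q$$
are faithfully flat, so the middle ring has dimension at most $d$. By Proposition 4.1(a), it is a local ring of a polynomial ring over $k$. It is therefore Noetherian, and so is $A_P$.

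**(3)** Let $\mathfrak P=(x,\mathbf v,w,y_1,y_2)B$ and $\mathfrak p=\mathfrak P\cap A$. By (4.2), $\mathfrak p$ is nonmaximal and $\mathfrak pB=\mathfrak P$. Since $u\notin\mathfrak P$ and $uN=0$, the ring $B_{\mathfrak P}$ is the local ring at the origin of
$$F(u)[\mathbf v,w,y_1,y_2]/(w^2,wv_1,\dots,wv_e).$$
It has dimension $e+2=d-1$. It has depth $2$, because $y_1,y_2$ is regular and $w$ is a nonzero socle element modulo $(y_1,y_2)$.

The map $A_{\mathfrak p}\to B_{\mathfrak P}$ is a flat local map of Noetherian rings whose closed fibre is a field. So $A_{\mathfrak p}$ has the same dimension and depth.

**(4)** Consider the sequence
$$\mathbf c=y_2,\ y_1,\ uX-1,\ v_1\qquad\text{in }B[X].$$
Its first three terms form a regular sequence, with quotient $(B/JB)[1/u]$. By (4.3), this quotient has the unique minimal prime $(w)$, which does not contain $v_1$. In this quotient $v_1$ is a nonunit and $w\ne0$, as one sees by localizing at $\mathfrak P$. Since $v_1w=0$, the sequence $\mathbf c$ is not regular.

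The same observations show that $\mathbf c$ generates a proper ideal of height $4$ in the Noetherian ring $B[1/u][X]$. By (P2), it is a parameter sequence there.

The element $u$ is a unit modulo $\mathbf c^m$ for every $m$. So inverting $u$ changes neither the modules $H_i(\mathbf c^m;B[X])$ nor the local rings at primes containing $\mathbf c$. Hence $\mathbf c$ is a parameter sequence in $B[X]$. It is strong by (P1).

Using (4.2), choose $\tilde u,\tilde v_1\in A$ congruent to $u,v_1$ modulo $JB$. Put
$$\mathbf b=y_2,\ \tilde y_1,\ \tilde uX-1,\ \tilde v_1\qquad\text{in }A[X].$$
In $B[X]$, each term of $\mathbf b$ is congruent to the corresponding term of $\mathbf c$ modulo the preceding terms. By (P3) and faithful flatness, $\mathbf b$ is a strong parameter sequence in $A[X]$ that is not regular. ∎

## 5. Proof of Theorem C

Put $\Sigma=D\setminus\{0\}$. Every nonzero localization of $A[X_1,\dots,X_n]$, including this ring itself, has the form
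$$B=W\ltimes N,\qquad N=\Sigma^{-1}W/W, \tag{5.1}$$
where $W$ is a localization of $D[X_1,\dots,X_n]$. Indeed, inverting an element $(a,\nu)$ of an idealization is the same as inverting $(a,0)$. Each condition $(S_q)$ passes from $D$ to $W$.

### 5.1. Stable coherence

The ring (5.1) is the quotient by $Z$ of $W+Z\,\Sigma^{-1}W[Z]$, a construction studied in [CMZ]. We prove directly that it is coherent.

For $c\in\Sigma$ we have $cN=N$, so $B/cB=W/cW$ is Noetherian. Thus every finitely generated $B$-module killed by $c$ is finitely presented over $B$.

For an ideal $I\subseteq W$, the kernel of the surjection $I\otimes_WB\to IB$ is
$$\operatorname{Tor}_1^W(W/I,N)\cong\ker\big(W/I\to\Sigma^{-1}(W/I)\big).$$
This kernel is finitely generated, so $IB$ is finitely presented.

Now let $J\subseteq B$ be generated by finitely many elements $(a_i,\nu_i)$. Choose $c\in\Sigma$ killing all the $\nu_i$. Then $cJ=IB$, where $I$ is generated by the $ca_i$. Both $cJ$ and $J/cJ$ are finitely presented, so $J$ is too.

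### 5.2. The implications (1)⇒(2)⇒(3)

Only (1)⇒(2) needs proof. Let $\mathbf a$ be a parameter sequence of length $r\ge1$ in a ring $B$ as in (5.1), and let $\mathbf f$ be its image in $W$. Since $N^2=0$, (P1) and Krull's height theorem show that every minimal prime of $\mathbf fW$ has height $r$. By Lemma 2.1, these primes miss $\Sigma$. Hence
$$r\le\dim\Sigma^{-1}W\le n.$$

So $W$ satisfies $(S_{r+1})$. In particular $\mathbf fW$ has grade $r$, and $H_i(\mathbf f;W)=0$ for $i>0$.

If $\mathfrak q$ is an associated prime of $W/\mathbf fW$, then $\operatorname{depth}W_{\mathfrak q}=r$. Condition $(S_{r+1})$ forces $\operatorname{ht}\mathfrak q=r$. Thus all associated primes are minimal and miss $\Sigma$, so the map
$$W/\mathbf fW\to\Sigma^{-1}(W/\mathbf fW)$$
is injective.

The long exact sequence of $0\to W\to\Sigma^{-1}W\to N\to0$ now gives $H_i(\mathbf f;N)=0$ for $i>0$. The long exact sequence of $0\to N\to B\to W\to0$ then gives $H_i(\mathbf a;B)=0$ for $i>0$. By (P4), $B$ is HMCM.

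### 5.3. The implication (3)⇒(1)

We use two standard facts about the integral closures of powers of an ideal $I$ in a domain essentially of finite type over a field.

* **(I1)** (Ratliff; see [HS, §5.4].) If $I$ has height $i$ and is generated by $i$ elements, then for every $m\geq1$ all associated primes of $\overline{I^m}$ are minimal over $I$.
* **(I2)** (Rees; see [HS, §9.2].) There is an integer $b$ such that $\overline{I^{m+b}}\subseteq I^m$ for all $m$. This follows from finiteness of the normalization of the Rees algebra.

Suppose $D$ fails $(S_{n+1})$. Let $r$ be the largest integer such that $D$ satisfies $(S_r)$. Since $D$ is a domain, $1\le r\le n$. There is then a prime $P=(p_0,\dots,p_l)$ with
$$\operatorname{depth}D_P=r<\operatorname{ht}P.$$
By (P3), it suffices to show that $B=A[X_1,\dots,X_r]$ is not HMCM. In $W=D[X_1,\dots,X_r]\subseteq B$, put
$$f_i=\sum_{j=0}^lp_jX_i^j\qquad(1\le i\le r).$$
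These are the usual generic elements from the theory of polynomial grade.

Fix $i\le r$, and write $\mathbf g=f_1,\dots,f_i$ and $I=\mathbf gW\subseteq PW$. We show that $\mathbf g$ is a parameter sequence in $B$.

*Minimal primes.* Let $Q$ be minimal over $I$, and put $\mathfrak q=Q\cap D$. Then
$$\operatorname{ht}\mathfrak q\le\operatorname{ht}Q\le i<\operatorname{ht}P,$$
so $P\not\subseteq\mathfrak q$. Over the residue field $\kappa(\mathfrak q)$, the terms of $\mathbf g$ are therefore nonzero polynomials in $i$ distinct variables. The dimension formula for the flat map $D\to W$ gives $\operatorname{ht}Q\ge\operatorname{ht}\mathfrak q+i$. Hence $\mathfrak q=0$ and $\operatorname{ht}Q=i$.

*Condition (2.1).* At such a prime $N_Q=0$. The corresponding local ring of $B$ is the regular local ring $W_Q$, in which $\mathbf g$ is a system of parameters. So (2.1) holds by (P5).

*Weak proregularity.* As a $W$-module, $B=W\oplus N$. By (P2), the positive Koszul homology systems of $\mathbf g$ on $W$ and on $\Sigma^{-1}W$ are pro-zero. By the long exact sequence, it remains to show that the system
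$$T_m=\ker\big(W/\mathbf g^mW\to\Sigma^{-1}(W/\mathbf g^mW)\big)$$
is pro-zero.

If $h\in W$ represents an element of $T_m$, then $ch\in I^m$ for some $c\in\Sigma$. The minimal primes of $I$ miss $\Sigma$, so (I1) gives $h\in\overline{I^m}$. Given $m'$, take $m=im'+b$. Then (I2) gives
$$h\in I^{im'}\subseteq\mathbf g^{m'}W.$$
So $T_m\to T_{m'}$ is zero.

We have shown that $\mathbf f=f_1,\dots,f_r$ is a strong parameter sequence in $B$.

*Failure of regularity.* By $(S_r)$, the sequence $\mathbf f$ is regular in the local ring $W_{PW}$, which has depth $r$. So $PW$ is an associated prime of $W/\mathbf fW$, and it meets $\Sigma$. Hence $T_1\ne0$ when $i=r$. The module $H_1(\mathbf f;N)$ surjects onto $T_1$ and is a direct summand of $H_1(\mathbf f;B)$. Thus $\mathbf f$ is not regular in $B$, and $B$ is not HMCM.

### 5.4. Examples for every $n$

For the last assertion of Theorem C we need a local domain $D$, essentially of finite type over a field and of dimension $n+2$, that satisfies $(S_{n+1})$ but not $(S_{n+2})$. The following examples are standard.

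For $n=0$, take the local ring at the origin of $k+(s,t)^2k[s,t]$. It has dimension $2$ and depth $1$.

For $n\ge1$, let $Y\subseteq\mathbb P^{n+1}_{\mathbb C}$ be a smooth hypersurface of degree $n+2$. Let $D$ be the local ring at the vertex of
$$\bigoplus_{j\ge0}H^0\big(Y\times\mathbb P^1,\mathcal O(j,j)\big).$$
It is a normal domain of dimension $n+2$ with an isolated singularity. By the Künneth formula, for $0<i<n+1$ and $j\in\mathbb Z$, the group $H^i(Y\times\mathbb P^1,\mathcal O(j,j))$ is nonzero exactly when $(i,j)=(n,0)$. So $\operatorname{depth}D=n+1$, as required. ∎
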